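\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\oM}{\overline{M}}
\newcommand{\og}{\overline{g}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\tzeta}{\widetilde{\zeta}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Local X-ray Transform via a Carleman Estimate]{Local X-ray Transform
on Asymptotically Hyperbolic Manifolds via a Carleman Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Eptaminitakis and Graham that,
in dimension at least three, the geodesic X-ray transform of an
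asymptotically hyperbolic metric even mod $O(\rho^5)$ is locally injective
at infinity.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of integral geometry is whether a function on a Riemannian
manifold is determined by its integrals over geodesics. In the local form of
the question, one uses only geodesics that stay close to a given boundary
point, and seeks the function near that point. Uhlmann and Vasy (\cite{UV})
gave a positive answer at strictly convex boundary points in dimension at
least 3. Eptaminitakis and Graham (\cite{EG}) carried this over to the
boundary at infinity of a class of asymptotically hyperbolic manifolds. Here
we give a short proof of the latter theorem that does not rely on the former
and uses no microlocal analysis.

Let $\oM$ be a manifold with boundary of dimension $n+1$, with interior $M$
and boundary defining function $\rho$. A smooth metric $g$ on $M$ is
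\emph{asymptotically hyperbolic} (AH) if $\og=\rho^2g$ extends to a smooth
metric on $\oM$ and $|d\rho|_{\og}=1$ on $\p\oM$. By \cite{GL}, one can
choose $\rho$ and a product decomposition near the boundary so that
\begin{equation}\label{normal}
g=\frac{d\rho^2+h_\rho}{\rho^2},
\end{equation}
with $h_\rho$ a smooth family of metrics on $\p\oM$. The metric is
\emph{even mod $O(\rho^5)$} if in this normal form
$\p_\rho h_\rho=\p_\rho^3h_\rho=0$ at $\rho=0$.

For $U\subset\oM$, let $\Omega_U$ be the set of \emph{$U$-local} geodesics:
the unit-speed geodesics $\gamma:\R\to U\cap M$ that converge to points of
$U\cap\p\oM$ as $t\to\pm\infty$. The local X-ray transform is
\[
If(\gamma)=\int_{-\infty}^\infty f(\gamma(t))\,dt,\qquad\gamma\in\Omega_U.
\]
For the functions considered below it is defined almost everywhere, a set of
geodesics being null if their tangent vectors form a null set in $TM$.

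\begin{theorem}[\cite{EG}]\label{main}
Suppose that $\dim\oM\geq3$ and that $g$ is an AH metric on $M$, even mod
$O(\rho^5)$. Then every neighborhood $O\subset\oM$ of a point $p\in\p\oM$
contains a neighborhood $U$ of $p$ for which $f\mapsto If|_{\Omega_U}$ is
injective on $\rho^{3/2}L^2(U;dv_{\og})$.
\end{theorem}

\noindent
Our argument also allows $3/2$ to be replaced by any exponent greater than
$1/2$; see Remark~\ref{decay}. For global injectivity on AH manifolds we
refer to \cite{GGSU}.

The proof in \cite{EG} uses $r=\rho^2$ as a defining function, which turns
the geodesics of $g$ into those of a $C^1$ connection. For a nearby smooth
connection, \cite{UV} supplies a stability estimate, obtained by introducing
an artificial boundary and inverting a modified normal operator in the
scattering calculus. The normal operators of the two connections are then
compared by Schur's test, after their kernels have been lifted to an
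iterated blow-up of the double space.

We keep the variable $r$, but replace the rest by a Carleman estimate. Let
$y$ be boundary coordinates at $p$, and take $x=2\rho^2+|y|^2$ and
$U=\{x<c\}$. We average the transform over \emph{all} directions at a point,
with the weight $e^{-\tau(x+\lambda^2/2)}$, where $\lambda$ is the slope of
the direction relative to the level sets of $x$. The resulting operator
satisfies
\[
\|e^{-\tau x}F\|_{H^{-1}}\leq C\tau\|A_\tau F\|_{L^2}
\]
for large $\tau$. Geodesics with $x+\lambda^2/2<c$ stay in $U$. The others,
for which we have no data, carry weight at most $e^{-\tau c}$, so letting
$\tau\to\infty$ gives the theorem. Because these geodesics can be tolerated,
no artificial boundary is needed and the Gaussian in $\lambda$ need not be
cut off. After rescaling, $A_\tau$ is then a small perturbation of a single
explicit convolution, and the estimate follows from Plancherel's theorem and
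Young's inequality.

Several ingredients come from earlier work. The passage to $r$, and the idea
of applying Schur's test to a difference of kernels with the same leading
singularity, are taken from \cite{EG}. Our use of momentum variables to gain
a derivative is a variant of the change of velocity variables made there.
Exponential conjugation, the Gaussian weight in the slope, and the Fourier
computation of Lemma~\ref{model} are due to Uhlmann and Vasy. A linear weight
with a large parameter, together with the parabolic rescaling, was used by
Vasy (\cite{V}) for the global problem; the local theorem of that paper
retains the artificial boundary and the scattering calculus. The deduction of
uniqueness from a weighted estimate is Carleman's classical argument (see
\cite[Chapter XXVIII]{H}). Carleman estimates of another kind, with weights
on the frequency side, were applied to the global X-ray transform in
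\cite{PS}. Local injectivity at a strictly convex boundary point, including
dimension two, is treated by different methods in the recent preprints
\cite{T1,T2}. No theorem from these papers is used below.

In Section~\ref{geodesics} we continue the geodesics of $g$ across the
boundary. In Section~\ref{carleman} we state the Carleman estimate,
Proposition~\ref{estimate}, and deduce Theorem~\ref{main} from it. The
estimate is proved in Section~\ref{kernels}.

For $v\in\R^{n+1}$ we write $v=(v_0,v')$ with $v'\in\R^n$, and we set
$\lambda(v)=v_0/|v'|$ when $v'\neq0$. We write $B_a$ for the open ball of
radius $a$ about $0\in\R^{n+1}$, and
$\langle\,\cdot\,\rangle=(1+|\cdot|^2)^{1/2}$. Greek indices run from $1$ to
$n$, and Latin indices from $0$ to $n$.

\section{Geodesics Near the Boundary}\label{geodesics}

Write $g$ in the form \eqref{normal}, and choose coordinates $y$ on $\p\oM$,
centered at $p$, in which $h_0$ is the identity matrix at $p$. By evenness
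and Taylor's theorem, the inverse matrix of $h_\rho$ has the form
$a(\rho^2,y)+\rho^5b(\rho,y)$, with $a$ and $b$ smooth and $a$ polynomial in
its first argument. For $(r,y)$ near $0$, with $r$ of either sign, set
\[
q(r,y,\eta)=\Big(a^{\alpha\beta}(r,y)
+r_+^{5/2}\,b^{\alpha\beta}\big(r_+^{1/2},y\big)\Big)\eta_\alpha\eta_\beta,
\qquad r_+=\max(r,0).
\]
Functions of the form $r_+^{5/2}b(r_+^{1/2},y)$ with $b$ smooth are $C^2$,
and $\p_y$ and $r\p_r$ preserve this form. Hence $q$, $\p_\eta q$, $\p_yq$
and $r\p_rq$ are all $C^2$. This is our only use of evenness.

In the coordinates $(r,y)=(\rho^2,y)$ on $M$, with dual variables
$(\nu,\eta)$, the geodesic Hamiltonian is $2r^2\nu^2+\frac12rq$. Its
equations are
\[
\frac{dr}{dt}=4r^2\nu,\quad
\frac{dy}{dt}=\frac r2\p_\eta q,\quad
\frac{d\nu}{dt}=-4r\nu^2-\frac12(q+r\p_rq),\quad
\frac{d\eta}{dt}=-\frac r2\p_yq.
\]
Put $\mu=4r\nu$ and $ds=r\,dt$, and denote $d/ds$ by a dot. The equations
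become
\begin{equation}\label{ode}
\dot r=\mu,\qquad\dot y=\tfrac12\p_\eta q,\qquad
\dot\mu=-2(q+r\p_rq),\qquad\dot\eta=-\tfrac12\p_yq.
\end{equation}
This system is defined and of class $C^2$ across $r=0$.

From now on we use the coordinates
\[
z=(x,y),\qquad x=2r+|y|^2,
\]
so that $\oM$ corresponds near $p$ to $\{x\geq|y|^2\}$. The velocity
$v=\dot z$ is related to $(\mu,\eta)$ by a linear isomorphism with $C^2$
dependence on $z$. Thus \eqref{ode} defines a local $C^2$ flow in the
variables $(z,v)$. Let $\gamma_{z,v}(s)$ be the curve with initial position
$z$ and velocity $v$, and set $\exp_zv=\gamma_{z,v}(1)$. The homogeneity of
\eqref{ode} in $(\mu,\eta)$ gives $\exp_z(sv)=\gamma_{z,v}(s)$.

\begin{lemma}\label{exp}
There is $\delta_0\in(0,1)$ such that $(z,v)\mapsto(z,\exp_zv)$ is a $C^2$
diffeomorphism of $B_{\delta_0}\times B_{\delta_0}$ onto a neighborhood of
$(0,0)$, and this map and its inverse have bounded derivatives up to order
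two. One has $\exp_zv=z+v+O(|v|^2)$ and
\begin{equation}\label{jet}
x(\exp_0v)=v_0-|v'|^2+o(|v|^2).
\end{equation}
Moreover, if $z,v\in B_{\delta_0}$ and $v'\neq0$, then
\begin{equation}\label{key}
x(\exp_zv)\leq x(z)+\tfrac12\lambda(v)^2
-\tfrac18\big(\lambda(v)^2+|v'|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The map is $C^2$, $\exp_z0=z$, and the differential of $\exp_z$ at $0$ is the
identity, so the inverse function theorem applies. At $z=0$ we have $r=0$,
$y=0$, $q=|\eta|^2$ and $\eta=\dot y=v'$. Therefore
$\ddot x=2\dot\mu+2|\dot y|^2=-2|v'|^2$, which proves \eqref{jet}.

The Hessian of $v\mapsto x(\exp_zv)$ is continuous in $(z,v)$. After
decreasing $\delta_0$, Taylor's theorem thus gives
\[
x(\exp_zv)-x(z)\leq v_0-|v'|^2+\tfrac1{24}|v|^2.
\]
Write $\lambda=\lambda(v)$ and $\ell=|v'|<1$. Then
$v_0=\lambda\ell\leq\frac13\lambda^2+\frac34\ell^2$ and
$|v|^2\leq\lambda^2+\ell^2$. So the right side is at most
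$\frac38\lambda^2-\frac18\ell^2$, which is \eqref{key}.
\end{proof}

We fix $\delta_0$. In what follows, $\delta>0$ is always so small that
$B_{3\delta}\times B_{3\delta}$ lies in the image of this diffeomorphism.
Let $F$ be supported in $B_\delta$ and $z\in B_{3\delta}$. Using polar
coordinates and then substituting $\tz=\exp_zv$, we get
\begin{equation}\label{riesz}
\begin{aligned}
\frac12\int_{\Sph^n}\int_{-\delta_0}^{\delta_0}|F(\exp_zs\theta)|\,ds\,d\theta
&=\int_{B_{\delta_0}}\frac{|F(\exp_zv)|}{|v|^n}\,dv\\
&\leq C\int\frac{|F(\tz)|}{|z-\tz|^n}\,d\tz.
\end{aligned}
\end{equation}
Since $|z|^{-n}$ is locally integrable in $\R^{n+1}$, Young's inequality
shows that the right side is in $L^2(B_{3\delta})$ when $F\in L^2$. In
particular, almost all the integrals in $s$ are then finite.

\begin{lemma}\label{data}
Let $U=\{|y|^2\leq x<c\}$, with $c>0$ so small that
$\overline U\subset B_\delta$. Suppose that $f\in\rho^{3/2}L^2(U;dv_{\og})$
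and $If|_{\Omega_U}=0$. Set $F=f/r$ on $U\cap M$ and $F=0$ elsewhere. Then
$F\in L^2(\R^{n+1})$, and
\[
\int_{-\delta_0}^{\delta_0}F(\exp_zs\theta)\,ds=0
\]
for almost every $(z,\theta)\in B_{3\delta}\times\Sph^n$ such that
$x(z)+\frac12\lambda(\theta)^2<c$.
\end{lemma}

\begin{proof}
Since $dx\,dy=4\rho\,d\rho\,dy$, we have
$\int|F|^2dx\,dy=4\int|\rho^{-3/2}f|^2d\rho\,dy<\infty$.

If $x(z)+\frac12\lambda(\theta)^2<c$, then by \eqref{key} the curve
$\exp_zs\theta$, $|s|<\delta_0$, stays in $\{x<c\}$. Wherever $r\geq0$ it
therefore lies in $U$, and $s\theta$ belongs to the compact set
$\exp_z^{-1}(\overline U)\subset B_{\delta_0}$. So each maximal arc on which
$r>0$ has both endpoints in $U\cap\p\oM$. As $r$ is Lipschitz in $s$, the
parameter $t=\int ds/r$ ranges over all of $\R$ on such an arc. The arc is
thus a $U$-local geodesic, traversed at constant speed in $t$, and along it
$\int F\,ds=\int f\,dt$ is a multiple of $If$.

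It remains to discard the curves containing an arc for which $If$ is not
zero. The tangent vectors to such arcs form a null set, and each of these
curves has its tangent vector in that set at some rational time. The flow
consists of $C^1$ diffeomorphisms, so their initial data $(z,v)$ also form a
null set. By homogeneity in $v$, only a null set of $(z,\theta)$ is lost.
\end{proof}

\section{The Carleman Estimate and Local Injectivity}\label{carleman}

For $\tau\geq1$ and $F$ supported in $B_\delta$, define
\begin{equation}\label{A}
A_\tau F(z)=\int_{B_{\delta_0}}e^{-\tau(x(z)+\lambda(v)^2/2)}\,
F(\exp_zv)\,\frac{dv}{|v'|^n},\qquad z\in B_{3\delta}.
\end{equation}
The following estimate will be proved in Section~\ref{kernels}.

\begin{proposition}\label{estimate}
Let $n\geq2$. If $\delta$ is sufficiently small, there is a constant $C$ such
that
\[
\|e^{-\tau x}F\|_{H^{-1}(\R^{n+1})}\leq
C\tau\|A_\tau F\|_{L^2(B_{3\delta})}
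\]
for all $\tau\geq\delta^{-4}$ and all $F\in L^2(\R^{n+1})$ supported in
$B_\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta$ as in Proposition~\ref{estimate}. Take $U$ as in
Lemma~\ref{data}, with $c$ small enough that $U\subset O$, and let $f$ and
$F$ be as in that lemma. Since $|v|=|v'|\langle\lambda(v)\rangle$, in polar
coordinates \eqref{A} reads
\[
A_\tau F(z)=\frac12\int_{\Sph^n}e^{-\tau(x+\lambda^2/2)}\langle\lambda\rangle^n
\int_{-\delta_0}^{\delta_0}F(\exp_zs\theta)\,ds\,d\theta,
\qquad\lambda=\lambda(\theta).
\]
By Lemma~\ref{data}, for almost every $z$ only the directions with
$x+\lambda^2/2\geq c$ contribute. For these,
\[
e^{-\tau(x+\lambda^2/2)}\langle\lambda\rangle^n
\leq e^{-\tau c}\,e^{c-x-\lambda^2/2}\langle\lambda\rangle^n
\leq Ce^{-\tau c}.
\]
Hence \eqref{riesz} gives $\|A_\tau F\|_{L^2(B_{3\delta})}\leq Ce^{-\tau c}$,
with $C$ independent of $\tau$.

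Now let $\varphi\in C_c^\infty(\R^{n+1})$ be supported in $\{x\leq c_1\}$,
where $c_1<c$. By Proposition~\ref{estimate},
\[
\Big|\int F\varphi\,dz\Big|
\leq\|e^{-\tau x}F\|_{H^{-1}}\|e^{\tau x}\varphi\|_{H^1}
\leq C\tau^2e^{-\tau(c-c_1)}.
\]
Letting $\tau\to\infty$, we find that $F=0$ in $\{x<c\}$. Thus $f=0$ on all
of $U$.
\end{proof}

\begin{remark}\label{decay}
\upshape
The theorem also holds on $\rho^\sigma L^2(U;dv_{\og})$ for
$1/2<\sigma<3/2$. In this case $r^\kappa F\in L^2$, where
$\kappa=(3-2\sigma)/4<1/2$. Since $r^{-2\kappa}$ is locally integrable in $r$
and $\sup_x|\varphi|^2\leq\int(|\varphi|^2+|\p_x\varphi|^2)\,dx$, we have
\[
\int|F\varphi|\,dz\leq C\|r^\kappa F\|_{L^2}\|\varphi\|_{H^1}.
\]
So $\|r^\kappa F\|_{L^2}$ controls the norm of $|F|$ in $L^1\cap H^{-1}$.
Convolution with $|z|^{-n}$ has multiplier $C|\xi|^{-1}$, which is locally
square integrable in $\R^{n+1}$ for $n\geq2$. Hence $\|r^\kappa F\|_{L^2}$
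also controls the $L^2$ norm of the right side of \eqref{riesz}.
Proposition~\ref{estimate} therefore extends to $F$ by approximation with
bounded truncations, and the proof above is unchanged. The exponent cannot be
lowered to $1/2$: the function $1/|\log\rho|$ lies in
$\rho^{1/2}L^2(U;dv_{\og})$, but its integrals over $U$-local geodesics
diverge.
\end{remark}

\section{Estimates for the Kernel}\label{kernels}

We now prove Proposition~\ref{estimate}. Throughout this section
$\tau\geq\delta^{-4}$, and constants do not depend on $\delta$, $\tau$ or the
base point.

\subsection{Rescaling and the Model Kernel}

Let $D(x,y)=(x/\tau,y/\sqrt\tau)$ and $u=(e^{-\tau x}F)\circ D$. For $\zeta$
and $w$ such that $z=D\zeta$ and $z+Dw$ lie in $B_{3\delta}$, set
\[
P_\zeta(w)=D^{-1}\exp_z^{-1}(z+Dw),\qquad J_\zeta(w)=|\det\p P_\zeta(w)|.
\]
Substituting $v=DP_\zeta(w)$ in \eqref{A} gives
\begin{equation}\label{K}
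\begin{gathered}
\tau A_\tau F(D\zeta)=\int K_\zeta(w)\,u(\zeta+w)\,dw,\\
K_\zeta(w)=e^{w_0}k(P_\zeta(w))J_\zeta(w),\qquad
k(v)=|v'|^{-n}e^{-\lambda(v)^2/2}.
\end{gathered}
\end{equation}
The function $k$, extended by $0$ where $v'=0$, is smooth on
$\R^{n+1}\setminus\{0\}$ and homogeneous of degree $-n$.

In view of \eqref{jet}, we compare $P_\zeta$ with
$\oP(w)=(w_0+|w'|^2,w')$, whose Jacobian is $1$. The corresponding kernel is
the even, integrable function
\[
\oK(w)=e^{w_0}k(\oP(w))
=|w'|^{-n}\exp\Big(-\frac{w_0^2}{2|w'|^2}-\frac{|w'|^2}2\Big).
\]

\begin{lemma}\label{model}
If $n\geq2$, there is $c_0>0$ such that
$\|\oK*u\|_{L^2}\geq c_0\|u\|_{H^{-1}}$ for all $u\in L^2(\R^{n+1})$.
\end{lemma}

\begin{proof}
Integrating first in $w_0$ and then writing $w'=\ell\omega$, we find that the
Fourier transform of $\oK$ at $\xi=(\xi_0,\xi')$ is
\[
\sqrt{2\pi}\int_{\Sph^{n-1}}\int_0^\infty
e^{-\langle\xi_0\rangle^2\ell^2/2}\cos(\ell\,\omega\cdot\xi')\,d\ell\,d\omega
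=\frac\pi{\langle\xi_0\rangle}\int_{\Sph^{n-1}}
e^{-(\omega\cdot\xi')^2/(2\langle\xi_0\rangle^2)}\,d\omega.
\]
Since $n\geq2$, the band
$\{\omega\in\Sph^{n-1}:|\omega\cdot\xi'|\leq\langle\xi_0\rangle\}$ has
measure at least a positive multiple of
$\min(1,\langle\xi_0\rangle/|\xi'|)$. The Fourier transform is therefore at
least $c_0\langle\xi\rangle^{-1}$, and Plancherel's theorem gives the claim.
\end{proof}

\subsection{Comparison with the Model}

In the next two lemmas we drop the subscript $\zeta$, and $\p$ denotes
differentiation in $w$.

\begin{lemma}\label{P}
There is $\e=\e(\delta)$, tending to $0$ with $\delta$, such that
\begin{equation}\label{close}
|\p^j(P-\oP)|\leq\e|w|^{2-j},\qquad|\p^j(J-1)|\leq\e|w|^{1-j},\qquad j=0,1.
\end{equation}
In addition, $J\leq C$ and $|w|\leq|P|+C|P|^2$.
\end{lemma}

\begin{proof}
Passing from a map $\Phi$ to $D^{-1}\circ\Phi\circ D$ multiplies the second
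derivatives $\p_\alpha\p_\beta\Phi_0$ by $1$, and all the other second
derivatives by at most $\tau^{-1/2}\leq\delta^2$. It leaves $\oP$ unchanged.
Apply this to $\Phi(w)=\exp_z^{-1}(z+w)-\oP(w)$. The second derivatives of
$\Phi$ are bounded and continuous in $(z,w)$, and by \eqref{jet} those of
$\Phi_0$ vanish at $z=w=0$. So $\sup|\p^2(P-\oP)|\to0$ as $\delta\to0$. The
map $P-\oP$ has a convex domain, and vanishes at $0$ together with its
differential. This gives the first bound in \eqref{close}.

Next, $J(w)$ is the Jacobian of $\exp_z^{-1}$ at $z+Dw$. Thus $J\leq C$,
$J(0)=1$ and $|\p J|\leq C\tau^{-1/2}$, which gives the second bound.
Finally, take $\Phi(v)=\exp_zv-z$ on $B_{\delta_0}$. Then
$D^{-1}\circ\Phi\circ D$ sends $P(w)$ to $w$, agrees with the identity to
first order at $0$, and has bounded second derivatives. Hence
$|w|\leq|P|+C|P|^2$.
\end{proof}

\begin{lemma}\label{Kbounds}
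Let $R\geq1$, and let $\delta$ be so small that $\e R(1+R)\leq1/2$. For
$j=0,1$,
\begin{align}
|\p^j(K-\oK)|&\leq C_R\,\e\,|w|^{1-n-j}&&\text{if }0<|w|\leq R,\label{near}\\
|\p^jK|+|\p^j\oK|&\leq C|w|^{-n-2}&&\text{if }|w|\geq1,\label{far}
\end{align}
where $C$ is independent of $R$.
\end{lemma}

\begin{proof}
If $|w|\leq R$, then $|w|\leq|\oP|+|w'|^2\leq(1+R)|\oP|$, so that
$|P-\oP|\leq|\oP|/2$ by \eqref{close}. The segment from $\oP$ to $P$ thus
stays at distance at least $|w|/(2+2R)$ from $0$. By homogeneity of $k$ and
the mean value theorem,
\[
|(\p^jk)(\oP)|\leq C_R|w|^{-n-j},\qquad
|(\p^jk)(P)-(\p^jk)(\oP)|\leq C_R\,\e\,|w|^{1-n-j}.
\]
Now \eqref{near} follows from \eqref{close} and the product rule, applied to
\[
K-\oK=e^{w_0}\Big(\big(k(P)-k(\oP)\big)J+k(\oP)(J-1)\Big).
\]

Suppose next that $|w|\geq1$. Then $|P|\geq1/C$ by Lemma~\ref{P}. Where
$P'=0$, both $K$ and $\p K$ vanish. Elsewhere put $\lambda=\lambda(P)$,
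$\ell=|P'|$ and $m=1+\lambda^2+\ell^2$. Taking $v=DP$ in \eqref{key} and
multiplying by $\tau$, we obtain
\[
w_0-\tfrac12\lambda^2\leq-\tfrac18(\lambda^2+\ell^2).
\]
Since $1/C\leq|P|=\ell\langle\lambda\rangle\leq m$, Lemma~\ref{P} gives
\[
\ell^{-1}\leq Cm,\qquad|w|\leq Cm^2,\qquad|\p P|\leq Cm^2,\qquad
J+|\p J|\leq C.
\]
Also $k(P)=\ell^{-n}e^{-\lambda^2/2}$ and
$|(\p k)(P)|\leq C\langle\lambda\rangle^2\ell^{-1}k(P)$. Therefore
\[
|K|+|\p K|\leq Cm^{n+4}e^{-m/8}\leq C|w|^{-n-2}.
\]
The same argument applies to $\oK$, for which $J=1$ and
$w_0=\lambda\ell-\ell^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimate}]
Choose $\psi\in C_c^\infty(B_{2\delta})$ with $0\leq\psi\leq1$, $\psi=1$ on
$B_\delta$ and $|\p\psi|\leq2/\delta$. The gradient of $\psi\circ D$ is then
at most $2\delta$. Set $K_\zeta=0$ if $D\zeta\notin B_{3\delta}$, and let $E$
be the operator on $\R^{n+1}$ with kernel
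\[
E(\zeta,\tzeta)=\psi(D\tzeta)\,(K_\zeta-\oK)(\tzeta-\zeta).
\]
Since $\psi\circ D=1$ on the support of $u$ and $\oK$ is even, \eqref{K}
gives
\begin{equation}\label{split}
\oK*u+Eu=
\begin{cases}
\tau(A_\tau F)\circ D&\text{on }D^{-1}B_{3\delta},\\
0&\text{elsewhere.}
\end{cases}
\end{equation}

Let $R$ and $\delta$ be as in Lemma~\ref{Kbounds}, with $\delta\leq1/R$. If
$D\tzeta\in B_{2\delta}$ and $|\tzeta-\zeta|\leq R$, then
$|D\tzeta-D\zeta|\leq R\delta^2\leq\delta$. So $D\zeta\in B_{3\delta}$, and
\eqref{near} applies. Using \eqref{far} when $|\tzeta-\zeta|>R$, we obtain
\[
|E|+|\p_{\tzeta}E|\leq G(\tzeta-\zeta),\qquad
G(w)=\begin{cases}
C_R\,\e\,|w|^{-n},&|w|\leq R,\\
C|w|^{-n-2},&|w|>R.
\end{cases}
\]
Here $\|G\|_{L^1}\leq C_R\,\e+C/R$. We choose first $R$ large and then
$\delta$ small, so that $\|G\|_{L^1}\leq c_0/2$.

The function $E(\zeta,\cdot)$ is $C^1$ away from $\zeta$ and is
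$O(|\tzeta-\zeta|^{1-n})$ near $\zeta$, so its pointwise gradient is also its
distributional gradient. By Young's inequality, the transpose of $E$
therefore maps $L^2$ to $H^1$ with norm at most $\|G\|_{L^1}$. By duality,
$\|Eu\|_{L^2}\leq\frac12c_0\|u\|_{H^{-1}}$. Lemma~\ref{model} and
\eqref{split} now yield
\[
\tfrac12c_0\|u\|_{H^{-1}}\leq
\tau(\det D)^{-1/2}\|A_\tau F\|_{L^2(B_{3\delta})}.
\]
Finally, $\langle D\xi\rangle\leq\langle\xi\rangle$, so a change of variables
in the Fourier transform gives
$\|u\|_{H^{-1}}\geq(\det D)^{-1/2}\|e^{-\tau x}F\|_{H^{-1}}$. This proves the
proposition, with $C=2/c_0$.
\end{proof}

\end{document}
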